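# Geometric means and supersolutions on cones: a short proof of the Liskevich–Lyakhova–Moroz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liskevich, Lyakhova and Moroz determined, up to one borderline case, when the equation $-\nabla\cdot(|x|^A\nabla u)-B|x|^{A-2}u=C|x|^{A-\sigma}u^p$ has a positive supersolution in a cone-like domain. We give a short proof of their theorem for weak supersolutions, arbitrary cross-sections and all real $p$. The main point is that a weighted geometric mean of a supersolution is a supersolution of an ordinary differential equation, whatever the value of $p$. In a separate section we use the same inequality to settle the borderline case.

## 1. Introduction

Let $N\ge2$, and let $\Omega\subseteq S^{N-1}$ be nonempty, open and connected. No regularity of $\partial\Omega$ is assumed. For $A,B,\sigma,p\in\mathbb R$ and $C,\rho>0$, consider

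$$
-\nabla\cdot(|x|^A\nabla u)-B|x|^{A-2}u\ \ge\ C|x|^{A-\sigma}u^p
\qquad\text{in }\{r\omega:\ r>\rho,\ \omega\in\Omega\}. \tag{1}
$$

As in [LLM], a *positive supersolution* is a function $0<u\in H^1_{\rm loc}$, with $1/u\in L^\infty_{\rm loc}$, that satisfies (1) when tested against nonnegative, bounded, compactly supported $H^1$ functions. Every nontrivial nonnegative supersolution is positive in this sense. No boundary condition is imposed.

Let $\lambda\ge0$ be the first Dirichlet eigenvalue of $-\Delta_\omega$ on $\Omega$, and put

$$
\gamma=\frac{2-N-A}{2},\qquad C_H=\gamma^2,\qquad k=C_H+\lambda-B .
$$

When $k\ge0$, put $\kappa=\sqrt k$. The roots of $X(X+N-2+A)=\lambda-B$ are then $\gamma^\pm=\gamma\pm\kappa$, and the critical line is

$$
\Lambda(p)=\min_\pm\{\gamma^\pm(p-1)+2\}=2+\gamma(p-1)-\kappa|p-1| .
$$

**Theorem 1** ([LLM, Theorem 1.2]). *Let $(p,\sigma)\neq(1,2)$.*

1. *If $B<C_H+\lambda$, then (1) has no positive supersolution if and only if $\sigma\le\Lambda(p)$.*
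2. *Let $B=C_H+\lambda$. There is no positive supersolution if $\sigma<\Lambda(p)$, or if $\sigma=\Lambda(p)$ and $p\ge-1$. There is one if $\sigma>\Lambda(p)$. When $\Omega=S^{N-1}$, there is also one if $\sigma=\Lambda(p)$ and $p<-1$.*

All assertions hold for every $C$ and $\rho$, except that existence for $p=1$ means existence for large $\rho$. This is also what is proved in [LLM, §5], and Remark 7 shows that the qualification is necessary.

### Previous results

For $A=B=0$, the case $p>1$ goes back to Bandle–Levine [BL], Bandle–Essén [BE] and Berestycki–Capuzzo-Dolcetta–Nirenberg [BCN]. The case $p<1$ is due to Kondratiev–Liskevich–Moroz–Sobol [KLMS].

Armstrong and Sirakov [AS] later found a simple approach to nonexistence for general nonlinearities. It combines comparison with homogeneous solutions, a quantitative strong maximum principle and a weak Harnack inequality. Their results on cones concern the Laplacian without a Hardy potential. Fall [F] extended superlinear nonexistence results of [LLM] to distributional supersolutions, using the asymptotic estimates of [LLM].

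The only proof of the whole of Theorem 1 that I know is the original one. It uses an improved Hardy inequality, comparison principles in extended Dirichlet spaces, barriers given by eigenfunction series, a Phragmén–Lindelöf principle, Harnack inequalities, and a passage from supersolutions to solutions. Nonexistence is then proved in seven cases.

### What is new

The proof in §§2–5 needs none of that machinery. One test function reduces (1) to an ordinary differential inequality for all $p$ and $B$ at once (Proposition 4). Nonexistence, including all the critical cases, then follows from an elementary lemma on concave functions. One formula gives supersolutions everywhere above the critical line.

Averaging over the cross-section is a classical idea. With the arithmetic mean, Jensen's inequality requires $u\mapsto u^p$ to be convex, which fails for $0<p<1$. With the geometric mean it requires only the convexity of $\ell\mapsto e^{(p-1)\ell}$, which always holds.

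The method also decides the case left open in [LLM, Remark 1.3(iii)]. I know of no earlier solution.

**Theorem 2.** *Let $B=C_H+\lambda$, $\sigma=\Lambda(p)$ and $p<-1$. Then (1) has a positive supersolution if and only if*

$$
\int_\Omega|w|^{p+1}\,d\omega<\infty\quad\text{for some }w\in H^1_0(\Omega). \tag{2}
$$

*If $\Omega$ is a Lipschitz domain with nonempty boundary, this holds if and only if $p>-3$.*

Theorem 2 is proved in §6, which is not needed for Theorem 1.

**Borrowed ideas.** Testing with $\zeta^2/u$ is Picone's device, also used in [LLM]. Weighted means of $\log u$ appear in the regularity theory of Nash and Moser. Averaged Riccati transformations appear in elliptic oscillation theory [NS]. Lemma 5 is a case of classical criteria for Emden–Fowler equations; see [At, Be, T]. The change of variable in §4 and the shift $1+w$ in Lemma 6 have counterparts in [KLMS]. We prove everything we need from these sources.

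## 2. Set-up

We write $\lesssim$ for an inequality up to a positive constant factor, and $\asymp$ for a two-sided one. Besides basic Sobolev calculus, we use three textbook facts, none of which needs boundary regularity (see [GT, Chapters 7–8]).

- **(F1)** The Dirichlet spectrum of $-\Delta_\omega$ on $\Omega$ is discrete, $\lambda<\lambda_2\le\cdots$, and $\lambda$ has a positive eigenfunction $\phi$.
- **(F2)** If $w\in H^1_0(\Omega)$ solves $-\Delta_\omega w+Vw=\mathrm{const}$ with $V$ smooth and bounded, then $w$ is smooth in $\Omega$ and bounded.
- **(F3)** If $f\in H^1$ and $|f|\le g$ for some $g\in H^1_0$, then $f\in H_0^1$.

Normalize $\phi$ so that $d\mu=\phi^2\,d\omega$ is a probability measure. The spectral gap gives the usual Poincaré inequality for $\mu$.

**Lemma 3.** *If $f\in H^1_{\rm loc}(\Omega)$ and $\int|\nabla f|^2d\mu<\infty$, then $f\in L^2(\mu)$ and*
$$(\lambda_2-\lambda)\operatorname{Var}_\mu f\le\int|\nabla f|^2d\mu .$$

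*Proof.* If $f$ is bounded, then $f\phi$ and $f^2\phi$ lie in $H^1_0(\Omega)$ by (F3). Testing the equation of $\phi$ with $f^2\phi$ gives

$$
\int|\nabla(f\phi)|^2d\omega-\lambda\int (f\phi)^2d\omega=\int|\nabla f|^2d\mu . \tag{3}
$$

By (F1), the left side is at least $(\lambda_2-\lambda)\operatorname{Var}_\mu f$. For general $f$, truncate and apply Fatou's lemma to $\operatorname{Var}_\mu f=\frac12\iint(f(\omega)-f(\omega'))^2d\mu\, d\mu$. Finiteness of this double integral implies $f\in L^2(\mu)$. ∎

Now put $t=\log r$, $t_0=\log\rho$ and $u=r^\gamma v(t,\omega)$. Since

$$\nabla\cdot(r^A\nabla u)=r^{A-2}(u_{tt}-2\gamma u_t+\Delta_\omega u),$$

inequality (1) is equivalent, in the same weak sense, to

$$
Lv:=-v_{tt}+Hv+kv\ \ge\ Ce^{at}v^p\qquad\text{in }Z=(t_0,\infty)\times\Omega, \tag{4}
$$

where $H=-\Delta_\omega-\lambda$ and $a=2-\sigma+\gamma(p-1)$. In these terms,

$$
\Lambda(p)-\sigma=a-\kappa|p-1| . \tag{5}
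$$

Translating $t$ changes $t_0$ and $C$. When $p\ne1$, multiplying $v$ by a constant changes $C$ at will. So for $p\neq1$ the solvability of (4) does not depend on $t_0$ or $C$.

## 3. The geometric mean

**Proposition 4.** *Let $v$ be a positive supersolution of (4), with any real $k,a,p$. Then*

$$
y(t)=\exp\int_\Omega\log v(t,\cdot)\,d\mu
$$

*is a positive function in $H^1_{\rm loc}(t_0,\infty)$. In the sense of distributions,*

$$
-y''+ky\ \ge\ Ey\ \ge\ Ce^{at}y^p, \tag{6}
$$

*where $E(t)=\int_\Omega\big(|\nabla_\omega\log(v/\phi)|^2+Ce^{at}v^{p-1}\big)\,d\mu$.*

*Proof.* Let $\ell=\log v\in H^1_{\rm loc}(Z)$. Testing (4) with $\zeta^2/v$, where $\zeta\in C_c^\infty(Z)$, gives

$$
\int_Z\big(|\nabla\ell|^2+Ce^{at}v^{p-1}\big)\zeta^2\ \le\ \int_Z\big(2\zeta\,\nabla\zeta\cdot\nabla\ell+(k-\lambda)\zeta^2\big). \tag{7}
$$

By Cauchy–Schwarz, $\|\zeta\nabla\ell\|_{L^2}\lesssim\|\zeta\|_{H^1}$. Thus $\zeta\mapsto\zeta\nabla\ell$ is continuous from $H^1_0(Z)$ to $L^2(Z)$. By density and Fatou's lemma, (7) holds for all $\zeta\in H^1_0(Z)$.

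We use $\zeta=\eta(t)\phi(\omega)$, where $\eta\in H^1$ has compact support in $(t_0,\infty)$. This choice shows first that $\int|\nabla\ell|^2d\mu$ is locally integrable in $t$. By Lemma 3, $\ell(t,\cdot)\in L^2(\mu)$ for almost every $t$. Integrating $\ell_t$ from one such $t$, we see that $z=\int\ell\,d\mu$ belongs to $H^1_{\rm loc}$, with $z'=\int\ell_t\,d\mu$. Hence $y=e^z$ is positive and belongs to $H^1_{\rm loc}$.

Next, $\int\ell_t^2\,d\mu\ge z'^2$. Also $\lambda=\int|\nabla\phi|^2d\omega$, so the angular terms in (7) form a square:

$$
\int_\Omega\big(\phi^2|\nabla_\omega\ell|^2-2\phi\nabla\phi\cdot\nabla_\omega\ell+\lambda\phi^2\big)\,d\omega=\int_\Omega|\nabla_\omega\log(v/\phi)|^2\,d\mu .
$$

Therefore (7) yields

$$
\int\eta^2\,(z'^2+E)\,dt\le\int\big((\eta^2)'z'+k\eta^2\big)\,dt .
$$

Given $0\le\xi\in C_c^\infty(t_0,\infty)$, take $\eta=\sqrt{\xi y}$. This is admissible because $\sqrt\xi$ is Lipschitz. Since $y'=yz'$, we obtain

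$$\int\xi Ey\,dt\le\int(\xi'y'+k\xi y)\,dt,$$

which is the first inequality in (6). The second is Jensen's inequality $\int e^{(p-1)\ell}d\mu\ge e^{(p-1)z}$. ∎

## 4. Nonexistence

**Lemma 5.** *Let $c>0$, $m\ge\max\{-2,-1-p\}$ and $(p,m)\ne(1,-2)$. No positive continuous function $Y$ on a half-line $(s_0,\infty)$ satisfies $-Y''\ge cs^mY^p$ in the sense of distributions.*

*Proof.* Such a $Y$ is concave and positive, hence nondecreasing. Integrating the inequality and using concavity, we get for large $s$

$$
g(s):=\int_s^\infty\tau^mY(\tau)^p\,d\tau\ \lesssim\ Y'(s)\ \lesssim\ \frac{Y(s)}s\ \lesssim\ 1 . \tag{8}
$$

Suppose $p\ge1$. Integrating only over $(s,2s)$ gives $g(s)\gtrsim s^{m+1}Y(s)^p$. For $p=1$, (8) then gives $s^{m+2}\lesssim1$, which is false. For $p>1$, it gives $-(Y^{1-p})'\gtrsim1/s$. This is impossible, because $Y^{1-p}>0$ and $\int^\infty ds/s=\infty$.

Suppose $p<1$, and let $q=\max\{p,0\}$. By (8),

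$$-g'=s^mY^p\ge s^{-1}(Y/s)^p\gtrsim g^q/s .$$

So $-(g^{1-q})'\gtrsim1/s$, which is impossible for the same reason. ∎

*Proof of nonexistence in Theorem 1.* Suppose that a positive supersolution exists, and let $y$ be as in Proposition 4. By (5), the condition $\sigma\le\Lambda(p)$ means $a\ge\kappa|p-1|$.

If $k>0$, put $s=e^{2\kappa t}$ and $Y(s)=e^{\kappa t}y(t)$. Then

$$
-Y''=\frac{e^{-3\kappa t}}{4k}\,(ky-y'')\ge\frac C{4k}\,s^mY^p,
$$

where

$$
m=\frac{a/\kappa-3-p}2\ \ge\ \frac{|p-1|-3-p}{2}=\max\{-2,-1-p\}.
$$

The pair $(p,m)=(1,-2)$ occurs only when $(p,\sigma)=(1,2)$. So Lemma 5 gives a contradiction.

If $k=0$, then $-y''\ge Ce^{at}y^p$, and Lemma 5 applies to $y$ itself. Take any sufficiently large $m$ when $a>0$, and take $m=0$ when $a=0$ and $p\ge-1$. ∎

## 5. Existence

**Lemma 6.** *There are a smooth bounded function $\psi\ge1$ on $\Omega$ and a constant $M>0$ such that $H\psi\ge1-M\phi$.*

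*Proof.* Fix $0\le\chi\in C_c^\infty(\Omega)$, $\chi\not\equiv0$. The operator $H$ is nonnegative with kernel $\mathbb R\phi$, and $\int\chi\phi^2>0$. So the lowest eigenvalue of $H+\chi$ is positive, and we can solve $(H+\chi)w=1+\lambda$ in $H^1_0(\Omega)$. Testing with the negative part of $w$ shows that $w\ge0$. By (F2), $w$ is smooth and bounded. The function $\psi=1+w$ satisfies $H\psi=1-\chi w$, and $\chi w\le M\phi$ for some $M$ because $\chi$ has compact support. ∎

*Proof of existence in Theorem 1.* Let $\sigma>\Lambda(p)$, that is, $a<\kappa|p-1|$.

- If $k>0$, choose $b\in(-\kappa,\kappa)$ with $a+b(p-1)<0$, and let $y=e^{bt}$.
- If $k=0$, let $b=0$ and $y=\sqrt t$. Again $a+b(p-1)<0$.

Put $h=ky-y''$, which equals $(k-b^2)e^{bt}$ or $\frac14t^{-3/2}$ respectively, and define

$$
v=M\,y(t)\,\phi(\omega)+h(t)\,\psi(\omega).
$$

In the first case $kh-h''>0$, and in the second $h''=o(h)$. So for large $t$,

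$$
Lv=Mh\phi+hH\psi+(kh-h'')\psi\ \ge\ h+(kh-h'')\psi\ \ge\ h/2 .
$$

Since $h\le v\lesssim y+h$, both $h$ and $v$ are $e^{bt+o(t)}$, uniformly in $\omega$. Hence

$$e^{at}v^p/h=e^{(a+b(p-1))t+o(t)}\to0,$$

and (4) holds for large $t$.

Finally, let $\Omega=S^{N-1}$, $k=a=0$ and $p<-1$. Choose $\frac2{1-p}<\theta<1$ and $v=t^\theta$. Then $Lv=\theta(1-\theta)t^{\theta-2}\ge Ct^{\theta p}$ for large $t$.

For $p\neq1$, the scaling noted after (5) gives a supersolution for every $\rho$. This completes the proof of Theorem 1. ∎

**Remark 7.** The excluded point $(p,\sigma)=(1,2)$ is the subject of [LLM, Theorem 1.1], which also follows. If $C\le k$, take $v=\phi$. If $C>k$, then $-y''\ge(C-k)y$ contradicts Lemma 5. In the same way, there is no positive supersolution for any $(p,\sigma)$ when $k<0$.

For $p=1$ and any $\sigma$, (6) gives $-y''\ge(Ce^{at}-k)y$. This is impossible if $Ce^{at}-k>\pi^2$ on an interval of length one. Thus existence for $p=1$ fails when $\rho$ is fixed and $C$ is large.

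## 6. The remaining case: proof of Theorem 2

Here $k=a=0$ and $p<-1$. We may assume $C=1$ and $t_0=0$.

Condition (2) and the exponent $-3$ are known from the Dirichlet problem for $-\Delta U=U^p$; see Lazer–McKenna [LM] and Sun–Zhang [SZ]. The variational construction of $U$ below is in the spirit of [SZ].

### Necessity of (2)

Let $v$ be a positive supersolution. By (6), $-y''\ge Ey\ge y^p$. So $y$ is concave and increasing, $y'\lesssim1$ for $t\geq 1$, and $\int_1^\infty Ey\,dt<\infty$. Moreover $y\to\infty$, since otherwise $-y''$ would be bounded below by a positive constant.

For all integers $j\ge j_0$, with $j_0$ large, the interval $\{2^j\le y\le2^{j+1}\}$ therefore has length $\gtrsim2^j$. Choose $t_j$ in this interval such that $\log v(t_j,\cdot)\in H^1_{\rm loc}(\Omega)$ and $E(t_j)$ is at most the mean of $E$ over the interval. Then

$$
\sum_{j\ge j_0}4^jE(t_j)<\infty . \tag{9}
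$$

Write $v(t_j,\cdot)=c_j\phi\,e^{f_j}$ with $\int f_j\,d\mu=0$. Since $\log\phi\in L^1(\mu)$, we have $c_j\asymp y(t_j)\asymp2^j$. Also $\int|\nabla f_j|^2d\mu\le E(t_j)$. By Lemma 3 and (3),

$$
w_j:=2^j\phi\min\{|f_j|,1\}\in H^1_0(\Omega),\qquad\|w_j\|_{H^1}^2\lesssim4^jE(t_j).
$$

Since $\|\max\{f,g\}\|_{H^1}^2\le\|f\|_{H^1}^2+\|g\|_{H^1}^2$, it follows from (9) that

$$w:=\sup\{2^{j_0}\phi,\ w_{j_0},\ w_{j_0+1},\dots\}\in H^1_0(\Omega).$$

At almost every point of $\Omega$ there is $j>j_0$ with $2^{j-1}\phi\le w<2^j\phi$. At such a point $w_j<2^j\phi$, so $|f_j|<1$ and $v(t_j,\cdot)\asymp2^j\phi\asymp w$. Consequently $w^{p+1}\asymp4^j\phi^2v(t_j,\cdot)^{p-1}$ there. Hence

$$\int w^{p+1}d\omega\lesssim\sum_j4^j\int v(t_j,\cdot)^{p-1}d\mu\le\sum_j4^jE(t_j)<\infty .$$

### Sufficiency of (2)

By (2), the functional

$$\tfrac12\|U\|_{H^1}^2+\tfrac1{|p+1|}\int_\Omega|U|^{p+1}d\omega$$

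is finite somewhere on $H^1_0(\Omega)$. By the direct method and Fatou's lemma it has a minimizer $U\geq 0$, and necessarily $U>0$ almost everywhere. Comparing with $U+\varepsilon\xi$ as $\varepsilon\downarrow0$ and using Fatou's lemma again, we get

$$
\int_\Omega U^p\xi\,d\omega\le\langle U,\xi\rangle_{H^1}\qquad(0\le\xi\in H^1_0(\Omega)). \tag{10}
$$

Equality holds if also $\xi\le U$. Indeed, we may then take $|\varepsilon|<\frac12$ and differentiate by dominated convergence.

Let $S=\max\{U,t\phi\}$. Integrating first in $t$ gives

$$
K:=\int_0^\infty\!\!\int_\Omega S^p\phi\,d\omega\,dt=\Big(1+\frac1{|p+1|}\Big)\int_\Omega U^{p+1}d\omega<\infty .
$$

We shall find $v\ge S$ with $Lv=S^p$. Since $p<0$, this gives $Lv\ge v^p$, as required.

Let $Z_T=(0,T)\times\Omega$. Its first Dirichlet eigenvalue is $\lambda+\pi^2/T^2$, so the form

$$Q(f,g)=\int_{Z_T}(\nabla f\cdot\nabla g-\lambda fg)$$

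is coercive on $H^1_0(Z_T)$. By (10) and $S^p\le U^p$, we have $S^p\in H^{-1}(Z_T)$. Hence there is $v_T\in S+H^1_0(Z_T)$ with $Lv_T=S^p$.

We show that $v_T\ge S$ using two test functions, both admissible by (F3).

- For $\zeta=(t\phi-v_T)^+$, the identity $L(t\phi)=0$ gives $Q(\zeta,\zeta)\le0$. So $v_T\ge t\phi$.
- For $\zeta=(U-v_T)^+$, we now have $\zeta\le U$, and $S=U$ wherever $\zeta>0$. Equality in (10) gives $Q(U,\zeta)\le\int_{Z_T}U^p\zeta=Q(v_T,\zeta)$. So $Q(\zeta,\zeta)\le0$ and $v_T\ge U$.

The function $Y_T(t)=\int v_T\phi\,d\omega$ satisfies

$$
-Y_T''=\int S^p\phi\,d\omega,\qquad Y_T(0)=\int U\phi\,d\omega,\qquad Y_T(T)\le\int U\phi\,d\omega+T .
$$

The Green function of $(0,T)$ satisfies $G(t,s)\le t$, so $Y_T(t)\le\int U\phi\,d\omega+(1+K)t$. Thus the positive functions $v_T$ are bounded in $L^1_{\rm loc}(Z)$ as $T\to\infty$.

Their differences solve $Lf=0$. By interior elliptic estimates, a subsequence converges in $H^1_{\rm loc}(Z)$. Its limit satisfies $v\ge S\ge t\phi$ and $Lv=S^p$, so it is a positive supersolution.

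### Lipschitz cross-sections

Let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $\beta=2(p+1)/(p-1)$. On a Lipschitz domain with nonempty boundary, $\int d^{-\beta}d\omega<\infty$ if and only if $\beta<1$, that is, $p>-3$.

If $p>-3$, take $w=d^{2/(1-p)}$. It is continuous, vanishes on $\partial\Omega$, and satisfies $|\nabla w|^2\lesssim d^{-\beta}=w^{p+1}$. So (2) holds.

Conversely, for any $w$, comparing $|w|$ with $d^{2/(1-p)}$ shows that

$$d^{-\beta}\le w^2/d^2+|w|^{p+1}.$$

Hardy's inequality on Lipschitz domains [N] states that $\int w^2/d^2\lesssim\|w\|_{H^1}^2$ for $w\in H^1_0(\Omega)$. So (2) forces $\int d^{-\beta}d\omega<\infty$, and hence $p>-3$. ∎
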